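\documentclass[11pt, oneside, reqno]{amsart}
\usepackage[margin=.95in]{geometry}
\usepackage{amssymb,mathtools,booktabs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lat}{\mathcal{L}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
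\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\fv}{fv}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Aff}{\mathrm{Aff}}

\title[Lie powers of permutation modules]{Lie Powers of Permutation Modules and\\ the affine Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the homogeneous components $L^n(V)$ of the free Lie algebra on a $p$-permutation module $V$, as modules for an arbitrary finite group $G$ in characteristic $p$, in every degree $n$. This includes the free Lie algebra on any finite $G$-set. Every indecomposable summand has an affine Steinberg module as its source, so only finitely many indecomposables occur for a given $G$. The isomorphism type of $L^n(V)$ is given by a closed formula that extends Brandt's character formula. When $G$ is a $p$-group, we compute all multiplicities and prove that the same decomposition holds over $\Z_p$.
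\end{abstract}
\maketitle

\section{Introduction}

This paper is about the free Lie algebra $L(V)=\bigoplus_{n\geq1}L^n(V)$ on a module $V$ for a finite group $G$. Each \defn{Lie power} $L^n(V)$ is again a $G$-module, and the basic problem is to identify it. Over $\mathbb C$ this is done by Brandt's character formula \cite{Brandt}:
\begin{equation}\label{eq:brandt}
\chi_{L^n(V)}(g)=\frac1n\sum_{j\mid n}\mu(j)\,\chi_V(g^j)^{n/j}.
\end{equation}
We solve the problem in characteristic $p$, for all $G$ and all $n$, when $V$ is a \defn{$p$-permutation module}, that is, a direct summand of a permutation module. This covers all projective modules, and every free Lie algebra whose generators are permuted by $G$. Throughout, $\kk$ is an algebraically closed field of characteristic $p>0$, groups are finite, modules are finitely generated, and $\chi_M$ is the Brauer character of a module $M$ over $\kk$.

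\subsection*{From the Mantaci--Reutenauer algebra to modular Lie powers}

Over $\mathbb C$, Lie powers can be decomposed with idempotents. The wreath product $\sym_n[G]$ acts on $V^{\otimes n}$, and the Reutenauer idempotent $r_n$ of Solomon's descent algebra projects $V^{\otimes n}$ onto $L^n(V)$. For abelian $G$, Bastidas, Brauner and Saliola \cite{BBS} constructed a complete system of primitive orthogonal idempotents in the Mantaci--Reutenauer algebra of $\sym_n[G]$. Those indexed by a colored partition with one part are the products of $r_n$ with the isotypic projectors of the diagonal copy of $G$, so they cut $L^n(V)$ into its isotypic components.

That construction starts from the left regular band $\Sigma_n$ of set compositions and its support lattice $\Pi_n$, and it requires Maschke's theorem. When $p$ divides $n$ and $|G|$, both factors of the idempotent are lost: $L^n(V)$ need not be a summand of $V^{\otimes n}$, and its character no longer determines it. We also start from $\Sigma_n$ and $\Pi_n$, but we assemble them into a complex of permutation modules, which takes the place of $r_n$.

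\subsection*{Decomposition theory for Lie powers}

Earlier work on the modular problem falls into three strands.
\begin{enumerate}
\item \emph{Reduction of the degree}: If $p\nmid n$, then $L^n(V)$ is a summand of $V^{\otimes n}$, which was described by Donkin and Erdmann \cite{DE}. Using the descent algebra, Erdmann--Schocker \cite{ES} and Bryant--Schocker \cite{BSch} reduced the general case to degrees that are powers of $p$.

\item \emph{Groups of $p$-rank one}: Bryant and St\"ohr \cite{BSt} decomposed the Lie powers of free modules for the group of order $p$, and Bryant and Michos \cite{BM} did so for cyclic and generalized quaternion $p$-groups. Bryant, Kov\'acs and St\"ohr treated the symmetric group permuting fewer than $2p$ generators \cite{BKS1}, and all modules for the group of order $p$ \cite{BKS2}. Bryant \cite{Br2} treated groups whose Sylow $p$-subgroup has order $p$. Michos \cite{Mi} obtained partial results for the Klein four-group. We know of no published decomposition, valid in all degrees, for the regular module of any group containing $\Z/p\times\Z/p$.

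\item \emph{The multilinear component}: Bryant, Danz, Erdmann and M\"uller \cite{BDEM} found that the non-projective parts of the $\sym_n$-modules $\Lie_8$ (for $p=2$) and $\Lie_9$ (for $p=3$) have endo-permutation sources, of dimensions $21$ and $16$. Lim and Tan \cite{LT} proved that $\Lie_n$ is an endo-$p$-permutation module when $p$ divides $n$ exactly once.
\end{enumerate}

Let $E$ be an elementary abelian $p$-group of rank $r=\rk E$. Its \defn{affine Steinberg module} $A_E$ is the top homology of the poset of nonempty proper affine subspaces of $E$. It is a module for $\AGL(E)=E\rtimes\GL(E)$ of dimension $(p-1)(p^2-1)\cdots(p^r-1)$; see \cite[Chapter~1]{Lu}. For $E=1$ it is $\kk$. A \defn{section} of $G$ will mean a pair $(P,K)$, where $P$ is a $p$-subgroup of $G$ and $K\unlhd P$ has $P/K$ elementary abelian. Then $A_{P/K}$ is a $\kk P$-module by inflation.

\begin{theorem}\label{thm:sources}
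Let $V$ be a $p$-permutation $\kk G$-module. Every indecomposable summand of $L^n(V)$ has vertex $P$ and source $A_{P/K}$ for some section $(P,K)$ such that $|P:K|$ divides $n$. If $V$ is projective, one can take $K=1$. In particular, for fixed $G$, only finitely many indecomposable modules occur as $V$ and $n$ vary.
\end{theorem}

Our main result identifies $L^n(V)$ itself. Let $P$ be a $p$-subgroup of $G$, and let $C\leq N_G(P)$ be cyclic of order prime to $p$. The \defn{full-vertex part} $\fv_{PC}(M)$ of a $\kk G$-module $M$ is the sum of the terms with vertex $P$ in a decomposition of $\Res_{PC}M$ into indecomposables. Every $\kk G$-module is determined up to isomorphism by its full-vertex parts (Lemma~\ref{lem:conlon}). Those with $P=1$ amount to the Brauer character.

To compute them, we need a replacement for the M\"obius function in \eqref{eq:brandt}.

\begin{definition}\label{def:c}
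Let a $p'$-element $g$ act on an elementary abelian $p$-group $E$. Write $E\cong\bigoplus_iU_i^{\oplus a_i}$, where the $U_i$ are non-isomorphic simple $\FF_p\at g$-modules, and let $q_i=|U_i|=p^{f_i}$. Put $u_i=t$ if $U_i$ is the trivial module, and $u_i=(pt)^{f_i}$ otherwise. Define
\[
\st_E(g)=\prod_i(-1)^{a_i(f_i-1)}q_i^{\binom{a_i}2}
\qquad\text{and}\qquad
\phi_{E,g}(t)=(1-t)\,\st_E(g)\prod_i\prod_{s=0}^{a_i-1}\frac{u_i}{1-q_i^su_i}.
\]
For $j=p^ed$ with $p\nmid d$, let $c_{E,g}(j)$ be $\mu(d)$ times the coefficient of $t^e$ in $\phi_{E,g}(t)$.
\end{definition}

Here $\st_E$ is the Steinberg character of $\GL(E)$. For $E=1$ we have $c_{E,g}=\mu$.

\begin{theorem}\label{thm:main}
Let $V$ be a $p$-permutation $\kk G$-module, and let $P$ and $C$ be as above. Then
\[
\fv_{PC}\big(L^n(V)\big)\cong\bigoplus_K\Ind_{PC_K}^{PC}\big(A_{P/K}\otimes W_K\big).
\]
The sum is over representatives of the $C$-orbits of sections $(P,K)$, the group $C_K$ is the stabilizer of $K$ in $C$, and $W_K$ is the $\kk C_K$-module with Brauer character
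\[
\chi_{W_K}(g)=\frac1n\sum_{j\mid n}c_{P/K,\,g}(j)
\sum_{\substack{K\leq J\leq P\\ gJg^{-1}=J}}(-1)^{\rk(J/K)}\,\st_{J/K}(g)\,\chi_{V(J)}(g^j)^{n/j}.
\]
These formulas determine the $\kk G$-module $L^n(V)$ up to isomorphism.
\end{theorem}

In this statement $PC_K$ acts on $A_{P/K}$ through $\AGL(P/K)$, and $V(J)$ is the Brauer quotient. For a permutation module, $\chi_{V(J)}(g)$ counts the points fixed by both $J$ and $g$. The case $P=1$ is \eqref{eq:brandt}.

For a general group, turning these formulas into a list of multiplicities requires knowledge of the indecomposable modules involved, as it already does for $n=1$. For $p$-groups we carry this out for every permutation module. The free case reads as follows.

\begin{theorem}[see Theorem~\ref{thm:pgroup}]\label{thm:free}
Let $G$ be a $p$-group and $V$ a free $\kk G$-module of dimension $N$. Put $\ell_r=\frac1n\sum_{j\mid n}c_{(\Z/p)^r,1}(j)N^{n/j}$. Then
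\[
L^n(V)\cong\bigoplus_E\big(\Ind_E^GA_E\big)^{\oplus m(E)},
\qquad
m(E)=\frac{\ell_{\rk E}-(p-1)\,b(E)\,\ell_{1+\rk E}}{|N_G(E):E|}.
\]
Here $E$ runs over the conjugacy classes of elementary abelian subgroups of $G$, and $b(E)$ is the number of elementary abelian subgroups containing $E$ with index $p$. The same decomposition holds over $\Z_p$.
\end{theorem}

The proofs use complexes whose Brauer quotients each have cohomology in at most one degree. By a criterion of Miller \cite[Theorem~1.4]{Miller}, these are the endosplit $p$-permutation resolutions of Rickard \cite{Ri}. Our input on the multilinear component is the computation of fixed points in $\Pi_n$ by Arone--Dwyer--Lesh \cite{ADL} and Arone--Brantner \cite{AB}. The difficulty lies in the components with repeated letters, because the functor that produces $L^n(V)$ from $\Lie_n$ is not exact. We overcome it by showing that the relevant class of modules is closed under invariants and norms, and by computing the effect of these operations (Proposition~\ref{prop:norm}).

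\subsection*{Summary of the paper}
\begin{itemize}
\item Section~\ref{sec:background} collects background on Brauer quotients, lattice homology and Lie powers.
\item Section~\ref{sec:affine} introduces affine modules, finds their sources, and computes their invariants.
\item Section~\ref{sec:complex} builds the complex that replaces the Reutenauer idempotent.
\item Section~\ref{sec:lie} derives a recursion for Lie powers and solves it, proving Theorems~\ref{thm:sources} and~\ref{thm:main}.
\item Section~\ref{sec:pgroups} specializes to $p$-groups and proves Theorem~\ref{thm:free}.
\item Appendix~\ref{sec:notation} lists the notation.
\end{itemize}

\section{Background on $p$-permutation modules and Lie powers}\label{sec:background}

Let $\Gamma$ be a finite group. For $S\leq\Gamma$, write $\nu_S=\sum_{s\in S}s$, so that $\nu_SM\subseteq M^S$ for every module $M$. The \defn{Frobenius twist} $M^{(f)}$ is obtained by raising all matrix entries to the power $p^f$. Thus $\chi_{M^{(f)}}(g)=\chi_M(g^{p^f})$.

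\subsection{Brauer quotients}

For a $p$-subgroup $P\leq\Gamma$, the \defn{Brauer quotient} of a $\kk\Gamma$-module $M$ is the $\kk[N_\Gamma(P)/P]$-module
\[
M(P)=M^P\Big/\sum_{Q<P}\Tr_Q^P(M^Q).
\]
By Higman's criterion, $\Res_PM$ has a summand with vertex $P$ if and only if $\End_\kk(M)(P)\neq0$. For $p$-permutation modules we use the following facts; see \cite{Broue} and \cite[\S27]{Th}.
\begin{enumerate}
\item[(B1)] If $\Omega$ is a $P$-stable basis of $M$, then $\Omega^P$ gives a basis of $M(P)$.
\item[(B2)] The functor $M\mapsto M(P)$ commutes with $\otimes_\kk$ and $\Hom_\kk$. If a $p$-subgroup $Q$ normalizes $P$, then $M(P)(Q)\cong M(PQ)$ naturally.
\item[(B3)] $(\Ind_H^\Gamma M)(P)\cong\bigoplus_{xH\in(\Gamma/H)^P}x\otimes M(x^{-1}Px)$ naturally.
\item[(B4)] The map $M\mapsto M(P)$ is a bijection from the indecomposable $p$-permutation modules with vertex $P$ to the indecomposable projective $\kk[N_\Gamma(P)/P]$-modules, up to isomorphism.
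\end{enumerate}

\begin{lemma}[{\cite[Lemma~A.3]{BDR}}]\label{lem:split}
Let $\bY$ be a bounded complex of $p$-permutation $\kk\Gamma$-modules. If $H^i(\bY(P))=0$ for all $i\neq0$ and all $p$-subgroups $P$, then $\bY$ is homotopy equivalent to $H^0(\bY)$.
\end{lemma}

\subsection{Hypoelementary groups}

A group $P\rtimes C$ is \defn{hypoelementary} if $P$ is a $p$-group and $C$ is a cyclic $p'$-group. The next two lemmas are standard. The first is a form of Conlon's theorem \cite{Conlon}.

\begin{lemma}\label{lem:conlon}
Let $M$ and $M'$ be $\kk G$-modules. If $\fv_{PC}(M)\cong\fv_{PC}(M')$ for all hypoelementary subgroups $P\rtimes C$ of $G$, then $M\cong M'$.
\end{lemma}

\begin{proof}
Cancel the common summands, and suppose that $M\oplus M'\neq0$. Choose an indecomposable summand whose vertex $P$ has maximal order. Let $U$ be a source, and let $I$ be the stabilizer of $U$ in $N_G(P)$. The multiplicity spaces of $U$ in $\Res_PM$ and $\Res_PM'$ are modules for a twisted group algebra of $I/P$. By maximality, only summands with vertex $P$ and source $U$ contribute to them. By the Puig correspondence \cite[\S\S19, 26]{Th}, these two modules are projective, and they determine those summands.

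The hypothesis implies that the two projective modules have isomorphic restrictions to each cyclic $p'$-subgroup of $I/P$. Passing to a central extension by a $p'$-group, we obtain projective modules with equal Brauer characters, which are isomorphic. Thus $M$ and $M'$ still have a common summand, a contradiction.
\end{proof}

\begin{lemma}\label{lem:monomial}
Let $H=P\rtimes C$ be hypoelementary. Every $p$-permutation $\kk H$-module has a basis $\Omega$ such that $P$ permutes $\Omega$ and $H$ permutes the lines spanned by its elements.
\end{lemma}

\begin{proof}
For $Q\leq P$, write $N_H(Q)=N_P(Q)\rtimes C'$. The indecomposable projective modules for $N_H(Q)/Q$ are the modules $\Ind_{QC'}^{N_H(Q)}\lambda$, where $\lambda$ is a linear character of $C'$. By (B3), this is the Brauer quotient of $\Ind_{QC'}^H\lambda$ at $Q$. Restricting to $P$ shows that all indecomposable summands of $\Ind_{QC'}^H\lambda$ have vertex $Q$. By (B4), these monomial modules are exactly the indecomposable $p$-permutation modules. Finally, a $p$-group acts trivially on any line that it stabilizes, so the basis can be chosen $P$-stable.
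\end{proof}

\subsection{Homology of lattices}

For a finite lattice $\lat$, let $D(\lat)$ be the chain complex whose basis in degree $d$ consists of the chains $\hat0=x_0<\dots<x_d=\hat1$. The differential deletes interior elements, with alternating signs. If $\Gamma$ acts on $\lat$, then (B1) gives
\[
D(\lat)(P)=D(\lat^P).
\]
If $\lat$ is geometric of rank $r$, then its homology is concentrated in degree $r$, over any coefficient ring \cite{Fo}. We also use the complementation theorem of Bj\"orner and Walker \cite{BW}: for $z\neq\hat0,\hat1$, the chains containing no complement of $z$ span an acyclic subcomplex of $D(\lat)$.

\begin{example}[Subgroups]
For $E$ elementary abelian of rank $r$, the lattice $\Sub(E)$ of subgroups has the Steinberg module $\St_E$ as its homology, in degree $r$. In the notation of Definition~\ref{def:c}, the lattice $\Sub(E)^g$ is the product of the subspace lattices of the spaces $\FF_{q_i}^{a_i}$. Its M\"obius number is therefore $\mu_g(E)=\prod_i(-1)^{a_i}q_i^{\binom{a_i}2}$. The Hopf trace formula gives
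\begin{equation}\label{eq:st}
\chi_{\St_E}(g)=(-1)^r\mu_g(E)=\st_E(g).
\end{equation}
\end{example}

\begin{example}[Affine subspaces]\label{ex:aff}
The lattice $\Aff(E)$ of affine subspaces of $E$, including the empty set, has homology $A_E$ in degree $r+1$. For a group $F\leq E$ of translations, $\Aff(E)^F=\Aff(E/F)$.
\end{example}

\begin{example}[Set compositions and set partitions]\label{ex:partitions}
Let $X$ be a set of size $n\geq1$. The complex $D(2^X)$ of the Boolean lattice has the set compositions of $X$ as its basis. Its homology is the sign module, in degree $n$. The partition lattice $\Pi_X$ has homology in degree $n-1$. Over any commutative ring \cite{Ba,Wa},
\begin{equation}\label{eq:barcelo}
\Lie_X\cong H_{n-1}(D(\Pi_X))^*\otimes\mathrm{sgn},
\end{equation}
where $\Lie_X$ is the multilinear part of the free Lie algebra on $X$.
\end{example}

\subsection{Lie powers and restricted Lie powers}

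The module $\Lie_n$ lies in the span $\mathrm{Ass}_n$ of the multilinear words, which is a regular $\sym_n$-module. Identify $(\mathrm{Ass}_n\otimes V^{\otimes n})^{\sym_n}$ with $V^{\otimes n}$ by sending $\nu_{\sym_n}(a\otimes v_1\otimes\dots\otimes v_n)$ to the evaluation $a(v_1,\dots,v_n)$. Then
\begin{equation}\label{eq:LR}
L^n(V)=\nu_{\sym_n}\big(\Lie_n\otimes V^{\otimes n}\big)
\ \subseteq\
R^n(V)=\big(\Lie_n\otimes V^{\otimes n}\big)^{\sym_n},
\end{equation}
where $R^n(V)$ is the degree $n$ part of the free restricted Lie algebra. The first equality is immediate; for the second see \cite[\S1.2]{Fr}. By Jacobson's formula and the Poincar\'e--Birkhoff--Witt theorem, the $p$th power map induces an isomorphism
\begin{equation}\label{eq:jacobson}
R^{n/p}(V)^{(1)}\cong R^n(V)/L^n(V).
\end{equation}
Terms with a non-integral degree are understood to be zero. Finally, \eqref{eq:brandt} holds for Brauer characters, since the dimensions of the multihomogeneous components of a free Lie algebra do not depend on the field.

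\section{Affine modules}\label{sec:affine}

\subsection{Main definition}

\begin{definition}
A bounded cochain complex $\bM$ of $p$-permutation $\kk\Gamma$-modules is \defn{affine} if, for every $p$-subgroup $P$ and every $i\in\Z$,
\[
H^i(\bM(P))\neq0\quad\Longrightarrow\quad P\text{ is elementary abelian of rank }i.
\]
An \defn{affine module} is a module of the form $M=H^0(\bM)$. We write $M\at P$ for the total cohomology of $\bM(P)$.
\end{definition}

The next result is an instance of the theory in \cite{Ri,Miller}. Part (1) shows that $M\at P$ does not depend on the choice of $\bM$, and that it is an additive functor of $M$.

\begin{prop}\label{prop:basic}
Let $\bM,\bM'$ be affine complexes with cohomology $M,M'$.
\begin{enumerate}
\item For $H\leq\Gamma$, every $\kk H$-linear map $M\to M'$ lifts to a $\kk H$-linear chain map $\bM\to\bM'$, uniquely up to homotopy.
\item Lifting induces an $N_\Gamma(P)$-equivariant isomorphism $\Hom_\kk(M,M')(P)\cong\Hom_\kk(M\at P,M'\at P)$. In particular, $\Res_PM$ has a summand with vertex $P$ if and only if $M\at P\neq0$.
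\item Affine modules are closed under direct sums, direct summands, restriction, induction and Frobenius twists. Formula \textup{(B3)} holds with $\at{\,\cdot\,}$ in place of Brauer quotients.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\bY=\Hom_\kk(\bM,\bM')$. By (B2) and the K\"unneth formula, the cohomology of $\bY(P)$ is $\Hom_\kk(M\at P,M'\at P)$, placed in degree $0$. By Lemma~\ref{lem:split}, $\bY$ is homotopy equivalent to $\Hom_\kk(M,M')$. Taking $H$-fixed points gives (1), since $H^0(\bY^H)$ is the space of homotopy classes of chain maps. Taking Brauer quotients gives (2).

Idempotents lift along surjections of finite-dimensional algebras. So by (1), an idempotent endomorphism of $M$ lifts to an idempotent chain map, and summands of $M$ are affine. The statements on induction follow from (B3), and the others are clear.
\end{proof}

\subsection{Main example: the affine Steinberg module}

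We begin with a model of $A_E$ that is suited to computation. Let $E$ be elementary abelian, with linear coordinates $x_1,\dots,x_r$. It acts by translation on each of the sets of affine functions
\[
\HH_i=\{x_i+a_{i-1}x_{i-1}+\dots+a_1x_1+a_0:\ a_0,\dots,a_{i-1}\in\FF_p\}.
\]
Write $I(\HH)$ for the kernel of the augmentation $\kk\HH\to\kk$. Placing each augmentation in degrees $0$ and $1$, define
\[
\bB_E=\bigotimes_{i=1}^r\big[\kk\HH_i\to\kk\big]
\qquad\text{and}\qquad
B_E=H^0(\bB_E)=\bigotimes_{i=1}^rI(\HH_i).
\]

\begin{lemma}\label{lem:model}
With this notation, the following hold.
\begin{enumerate}
\item $\bB_E$ is affine. For $F\leq E$, we have $B_E\at F\cong B_{E/F}$ for suitable coordinates on $E/F$.
\item Let $F$ be the common kernel of $x_1,\dots,x_s$. There are trivial modules $U'\subseteq U$, of dimensions $\prod_{i>s}(p^{i-1}-1)$ and $\prod_{i>s}p^{i-1}$, such that $\nu_F\bB_E\cong\bB_{E/F}\otimes U$. The natural map
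\[
B_{E/F}\otimes U=H^0(\nu_F\bB_E)\longrightarrow(B_E)^F
\]
is an isomorphism, and it carries $B_{E/F}\otimes U'$ onto $\nu_FB_E$.
\item $B_E$ is an indecomposable $\kk E$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $\HH_i^F$ consists of the functions whose linear part vanishes on $F$. It is nonempty exactly when $i$ is a pivot position of the annihilator of $F$. Using an echelon basis of the annihilator as coordinates on $E/F$, these sets are the sets $\HH_1,\HH_2,\dots$ for $E/F$. Each of the other $\rk F$ tensor factors becomes $\kk$ in degree $1$. Hence $\bB_E(F)$ is $\bB_{E/F}$ shifted up by $\rk F$ degrees.

(2) First let $s=r-1$, so that $F=Z$ has order $p$. Then $Z$ acts trivially on $\HH_i$ for $i<r$, and freely on $\HH_r$. The quotient $\HH_r/Z$ is the set of linear parts. It has $p^{r-1}$ elements, and $E$ acts on it trivially. Applying $\nu_Z$ to $[\kk\HH_r\to\kk]$ leaves $\kk[\HH_r/Z]$ in degree $0$. This space is $I(\HH_r)^Z$, because a $Z$-orbit sum has augmentation $p=0$. Its subspace $\nu_ZI(\HH_r)$ is $I(\HH_r/Z)$. This proves the case $s=r-1$. The general case follows by iteration, since $\nu_FM=\nu_{F/Z}(\nu_ZM)$ and $M^F=(M^Z)^{F/Z}$.

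(3) Taking $s=0$ in (2) gives $\nu_EB_E=0$ whenever $E\neq1$, so in that case $B_E$ has no nonzero free summand. Suppose that an indecomposable summand $M$ of $B_E$ has vertex $F<E$. Then $M\at F\neq0$. The identity of $M$ lies in the image of $\Tr_F^E$, so the identity of $M\at F$ lies in the image of $\Tr_1^{E/F}$. Thus $M\at F$ is a nonzero free summand of $B_{E/F}$, which is impossible. So every indecomposable summand $M$ has $M\at E\neq0$. Since $B_E\at E=\kk$, there is only one.
\end{proof}

\begin{prop}\label{prop:cap}
Let $H=E\rtimes C$ be hypoelementary, with $E$ elementary abelian.
\begin{enumerate}
\item $A_E$ is an affine $\kk H$-module, and $\Res_EA_E\cong B_E$ for every choice of coordinates.
\item Every affine $\kk H$-module $M$ satisfies $\fv_{H}(M)\cong A_E\otimes M\at E$.
\end{enumerate}
Consequently, an indecomposable affine module for any group has an elementary abelian vertex $Q$, and its source is $A_Q$.
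\end{prop}

\begin{proof}
Place $D_{r+1-i}(\Aff(E))$ in cohomological degree $i$. By Example~\ref{ex:aff}, this is an affine complex for $H$, and $A_E\at E$ is the trivial module.

Let $B$ be any affine $\kk H$-module such that $B\at E=\kk$ and $\Res_EB$ is indecomposable. We claim that $\fv_H(M)\cong B\otimes W$, where $W=M\at E$. The module $B\otimes W$ is affine, and $(B\otimes W)\at E=W$. By Proposition~\ref{prop:basic}(2) and averaging over $C$, there are $\kk H$-linear maps
\[
B\otimes W\longrightarrow M\longrightarrow B\otimes W
\]
that induce the identity on $W$. The ring $\End_{\kk E}(B\otimes W)$ is a matrix ring over the local ring $\End_{\kk E}(B)$, and $\at E$ is its reduction modulo the radical. So the composite is invertible, and $M\cong(B\otimes W)\oplus M'$ with $M'\at E=0$. The claim now follows from Proposition~\ref{prop:basic}(2).

The claim with $C=1$ and $B=B_E$ shows that $B_E$ is a summand of $\Res_EA_E$. Their dimensions agree, which proves (1). The claim with $B=A_E$ is then (2). For the last statement, let $Q$ be a vertex. Then $M\at Q\neq0$, so $Q$ is elementary abelian, and a source is a summand of $\fv_Q(M)$.
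\end{proof}

\subsection{Invariants and norms}

The following result is the key step. For a homomorphism $\psi\colon F\to S$, let $\Delta_\psi=\{(x,\psi(x)):x\in F\}$ be its graph.

\begin{prop}\label{prop:norm}
Let $H$ and $S$ be finite groups, and let $\bM$ be an affine complex for $H\times S$ with cohomology $M$.
\begin{enumerate}
\item $\nu_S\bM$ is an affine complex for $H$, and the natural map $H^0(\nu_S\bM)\to M^S$ is an isomorphism.
\item The submodule $\nu_SM$ is a direct summand of the $\kk H$-module $M^S$. Thus both are affine.
\item For every elementary abelian $p$-subgroup $F\leq H$, there is an isomorphism of $\kk N_H(F)$-modules
\[
M^S\at F\cong\Big(\bigoplus_{\psi\in\Hom(F,S)}M\at{\Delta_\psi}\Big)^S.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Gamma=H\times S$. Every $p$-permutation $\kk\Gamma$-module is a summand of a module $\kk X$, where $X$ is a $\Gamma$-set whose stabilizers are $p$-groups. For such an $X$, the sums of the free $S$-orbits form a basis of $\nu_S\kk X$. Hence $\nu_S$ is an additive functor that preserves $p$-permutation modules.

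\medskip\noindent\textbf{Parts (1) and (2).}
Both statements pass to direct sums, and to direct summands in the homotopy category. By Propositions~\ref{prop:basic} and~\ref{prop:cap}, we may therefore assume that $\bM=\Ind_Q^\Gamma\bB_Q$, for any coordinates on $Q$ that we like. Put $Q_0=Q\cap S$, and identify $Q/Q_0$ with the image of $Q$ in $H$. For a $\kk Q$-module $U$, the map $u\mapsto\sum_{s\in S/Q_0}s\otimes u$ induces natural isomorphisms
\begin{equation}\label{eq:indnorm}
\Ind_{Q/Q_0}^H(U^{Q_0})\cong(\Ind_Q^\Gamma U)^S
\qquad\text{and}\qquad
\Ind_{Q/Q_0}^H(\nu_{Q_0}U)\cong\nu_S\Ind_Q^\Gamma U,
\end{equation}
the second being a restriction of the first. Choose the coordinates so that $Q_0$ is the common kernel of $x_1,\dots,x_s$. Both parts now follow from Lemma~\ref{lem:model}(2).

\medskip\noindent\textbf{Brauer quotients of norms.}
For a $p$-permutation $\kk\Gamma$-module $U$, put $\widetilde U=\bigoplus_\psi U(\Delta_\psi)$. The group $N_H(F)\times S$ permutes the graphs by conjugation, so it acts on $\widetilde U$. An element of $(\nu_SU)^F$ is fixed by every $\Delta_\psi$, and so has an image in $\widetilde U$. Since $S$ acts trivially on $\nu_SU$, a trace from a proper subgroup of $F$ is also a trace from a proper subgroup of each $\Delta_\psi$. We obtain a natural $N_H(F)$-equivariant map $(\nu_SU)(F)\to\widetilde U$. We claim that it is an isomorphism onto $\nu_S\widetilde U$.

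It suffices to take $U=\kk X$ as above. The source has a basis indexed by the $F$-stable free $S$-orbits in $X$. Each point of such an orbit is fixed by exactly one graph. The module $\widetilde U$ has as a basis the pairs $(\psi,x)$ such that $\Delta_\psi$ fixes $x$. The stabilizer of $(\psi,x)$ in $S$ is the centralizer of $\Delta_\psi$ in $S_x$. Since the $p$-group $\Delta_\psi$ normalizes the $p$-group $S_x$, this centralizer is trivial if and only if $S_x=1$. So the free $S$-orbits of pairs correspond bijectively to the $F$-stable free $S$-orbits in $X$, and our map matches their sums. This proves the claim.

\medskip\noindent\textbf{Part (3).}
Let $f=\rk F$. By (1) and the claim, $M^S\at F\cong H^f(\nu_S\widetilde\bM)$. If $T$ is a $p$-subgroup of $C_S(\psi(F))$, then $\bM(\Delta_\psi)(T)\cong\bM(\Delta_\psi\times T)$ by (B2). This complex is exact unless $T$ is elementary abelian, and then its cohomology lies in degree $f+\rk T$. So after a shift by $f$, the complex $\bM(\Delta_\psi)$ is affine for $C_S(\psi(F))$. As a complex of $\kk S$-modules, $\widetilde\bM$ is a sum of complexes induced from these, so it is affine after the same shift. Part (1), with $H=1$, shows that the natural map $H^f(\nu_S\widetilde\bM)\to H^f(\widetilde\bM)^S$ is an isomorphism. By naturality it commutes with $N_H(F)$.
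\end{proof}

\begin{cor}\label{cor:invariants}
Let $M$ be an affine module for a hypoelementary group $F\rtimes C$, with $F$ elementary abelian. For $g\in C$,
\[
\chi_{M^F}(g)=\frac1{|C_F(g)|}\sum_{J\in\Sub(F)^g}\st_J(g)\,\chi_{M\at J}(g).
\]
\end{cor}

\begin{proof}
Let $U$ be a $p$-permutation module, with a basis as in Lemma~\ref{lem:monomial}. Let $U_J$ be the span of the basis vectors whose stabilizer in $F$ is $J$. Then $U(J)=\bigoplus_{J'\geq J}U_{J'}$, and $g$ permutes the spaces $U_{J'}$. M\"obius inversion in $\Sub(F)^g$ gives
\[
\chi_{U_1}(g)=\sum_{J\in\Sub(F)^g}\mu_g(J)\,\chi_{U(J)}(g).
\]
The module $U_1$ is projective, so it has the form $\Ind_C^{FC}W$. Then $\nu_FU=\nu_FU_1\cong W$, and $\chi_{U_1}(g)=|C_F(g)|\,\chi_{\nu_FU}(g)$.

Now take the alternating sum over the terms $U$ of an affine complex $\bM$ for $M$. By Proposition~\ref{prop:norm}(1), with $H=1$ and $S=F$, the cohomology of $\nu_F\bM$ is $M^F$ in degree $0$. This identification is natural, so it commutes with $g$. The cohomology of $\bM(J)$ is $M\at J$ in degree $\rk J$. The formula follows from \eqref{eq:st}.
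\end{proof}

\section{The complex of set compositions and set partitions}\label{sec:complex}

For a nonempty finite set $X$, define a cochain complex $\bL_X$ of permutation $\kk\sym_X$-modules by
\[
\bL_X^i=\Hom_\kk\big(D(\Pi_X),D(2^X)\big)_{1-i}.
\]
By Example~\ref{ex:partitions}, its cohomology is $\Lie_X$ in degree $0$. The next result restates the fixed point computations of \cite{ADL,AB} in our language. We include the argument, since we need to keep track of the group actions.

\begin{prop}\label{prop:liecomplex}
The complex $\bL_X$ is affine, and $\Lie_X\at F=0$ unless $F$ acts freely on $X$. If $X=F\times Y$, with $F$ elementary abelian and acting by translation, then
\[
\Lie_X\at F\cong\Ind_{\AGL(F)\times\sym_Y}^{N}\big(\St_F^*\otimes\Lie_Y\big),
\]
where $N=N_{\sym_X}(F)=F^Y\rtimes(\GL(F)\times\sym_Y)$.
\end{prop}

\begin{proof}
For a $p$-subgroup $P\leq\sym_X$, the complex $\bL_X(P)$ is $\Hom_\kk(D(\Pi_X^P),D(2^{X/P}))$, regraded as above.

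\medskip\noindent\textbf{The acyclic cases.}
If $P$ is not elementary abelian, let $Q$ be its Frattini subgroup. If $P$ is elementary abelian but does not act freely, let $Q$ be a nontrivial point stabilizer. In both cases $1\neq Q\unlhd P$, and $Q$ is not transitive on any quotient of the $P$-set $X$ having more than one element. So the partition $z$ into $Q$-orbits satisfies $z\vee\pi\neq\hat1$ for all $\pi\neq\hat1$ in $\Pi_X^P$. Thus $z\neq\hat0,\hat1$, and $z$ has no complement. Hence $D(\Pi_X^P)$ is acyclic.

\medskip\noindent\textbf{The free case.}
Let $X=F\times Y$, with $f=\rk F$ and $m=|Y|$. Let $z$ be the partition into $F$-orbits. An $F$-stable partition $\pi$ is a complement of $z$ exactly when each $F$-orbit maps bijectively onto the set of blocks of $\pi$. These partitions form an antichain, on which $F^Y$ acts transitively. One of them is $\pi_0=\{\{e\}\times Y:e\in F\}$, and its stabilizer in $N$ is $\AGL(F)\times\sym_Y$. In $\Pi_X^F$ we have $[\hat0,\pi_0]\cong\Pi_Y$ and $[\pi_0,\hat1]\cong\Sub(F)$. Dividing by the chains that contain no complement of $z$ gives an $N$-equivariant quasi-isomorphism
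\[
D(\Pi_X^F)\longrightarrow\Ind_{\AGL(F)\times\sym_Y}^N\big(D(\Pi_Y)\otimes D(\Sub(F))\big).
\]
(If $f=0$ or $m=1$, the two sides are equal.) The homology therefore lies in degree $m-1+f$. The homology of $D(2^Y)$ is the sign module of $\sym_Y$, in degree $m$. So $\bL_X(F)$ has cohomology only in degree $f$, and \eqref{eq:barcelo} gives the stated formula.
\end{proof}

\section{Lie powers of $p$-permutation modules}\label{sec:lie}

\subsection{Decomposition by stabilizers}

We fix the following notation.
\begin{itemize}
\item $H=P\rtimes C$ is hypoelementary, and $V$ is a $p$-permutation $\kk H$-module with a basis $\Omega$ as in Lemma~\ref{lem:monomial}.
\item For $K\leq P$, the space $T^n_K\subseteq V^{\otimes n}$ is spanned by the words $w\in\Omega^n$ whose stabilizer in $P$ is $K$.
\item $L^n_K=L^n(V)\cap T^n_K$ and $R^n_K=R^n(V)\cap T^n_K$.
\end{itemize}
The stabilizer of a word depends only on its set of letters. Hence $L^n(V)=\bigoplus_KL^n_K$ and $R^n(V)=\bigoplus_KR^n_K$. The group $H$ permutes the terms according to its conjugation action on subgroups. We first study the term with $K=1$.

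\begin{prop}\label{prop:freepart}
The $\kk H$-modules $L^n_1$ and $R^n_1$ are affine, and $R^n_1\cong L^n_1\oplus(R_1^{n/p})^{(1)}$.
\end{prop}

\begin{proof}
Consider the complex $\bM=\bL_n\otimes T^n_1$ of $p$-permutation $\kk[H\times\sym_n]$-modules. Every $p$-subgroup $Q$ lies in $P\times\sym_n$. If $Q\cap P\neq1$, then $T^n_1(Q)=0$. Otherwise $Q$ is isomorphic to its image $\overline Q$ in $\sym_n$, and $\bM(Q)=\bL_n(\overline Q)\otimes T_1^n(Q)$. So $\bM$ is affine by Proposition~\ref{prop:liecomplex}.

Let $M=\Lie_n\otimes T_1^n$ be its cohomology. By \eqref{eq:LR}, $L_1^n=\nu_{\sym_n}M$ and $R^n_1=M^{\sym_n}$. By Proposition~\ref{prop:norm}, both are affine and the inclusion splits. The quotient is given by \eqref{eq:jacobson}, since taking $p$th powers does not change the set of letters.
\end{proof}

\subsection{The recursion and its solution}

In this subsection $P=E$ is elementary abelian. For $g\in C$ and $F\in\Sub(E)^g$, put
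\[
\beta_F(n,g)=\chi_{L^n_1\at F}(g).
\]

\begin{prop}\label{prop:recursion}
Let $f=\rk F$. If $p^f\nmid n$, then $L^n_1\at F=0$. If $n=p^fm$, then
\[
\beta_F(n,g)=\st_F(g)\,\chi_{(L^m_1)^F}(g^{p^f}).
\]
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:norm}(3) to $M=\Lie_n\otimes T^n_1$. The module $M\at{\Delta_\psi}$ vanishes unless $\psi$ is injective and $\psi(F)$ acts freely. This proves the first statement.

Let $n=p^fm$. The free actions $\psi$ form one $\sym_n$-orbit. Identify $\{1,\dots,n\}$ with $F\times Y$, and let $\Delta$ be the graph of the translation action. Its stabilizer in $\sym_n$ is $F^Y\rtimes\sym_Y$. Proposition~\ref{prop:liecomplex} and Frobenius reciprocity give
\[
R^n_1\at F\cong\big(\Lie_n\at F\otimes T^n_1(\Delta)\big)^{F^Y\rtimes\sym_Y}
\cong\big(\St_F^*\otimes\Lie_Y\otimes T^n_1(\Delta)\big)^{F\times\sym_Y}.
\]
Here $g$ acts as $(g,\gamma)\in H\times\sym_n$, where $\gamma\in\GL(F)$ is conjugation by $g$.

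The words fixed by $\Delta$ are those of the form $w(e,y)=e\cdot v(y)$ with $v\in\Omega^Y$. Since $E$ is abelian, $w$ and $v$ have the same stabilizer in $E$. So $v\mapsto w$ matches the bases of $T^m_1$ and $T^n_1(\Delta)$. Under this matching:
\begin{itemize}
\item $\sym_Y$ permutes the positions of $v$;
\item the translation by $x\in F$, as an element of $\sym_n$, sends $v$ to $x^{-1}v$;
\item if $gv=\lambda v'$ with $\lambda\in\kk$, then $(g,\gamma)w=\lambda^{p^f}w'$, because each letter of $v$ accounts for $p^f$ tensor factors of $w$.
\end{itemize}
Thus $T^n_1(\Delta)$ is the twist $(T^m_1)^{(f)}$. The module $\Lie_Y$ is defined over $\FF_p$. Taking invariants under $\sym_Y$, and then under $F$, we obtain
\[
R^n_1\at F\cong\St_F^*\otimes\big((R^m_1)^{(f)}\big)^F.
\]
Now take Brauer characters, and subtract the Frobenius twist of the same identity in degree $n/p$. (Both sides of that identity are zero if $p\nmid m$.) By Proposition~\ref{prop:freepart}, applied in degrees $n$ and $m$, the difference is the stated formula.
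\end{proof}

For positive integers $j$ and $a$, define
\[
\tau_g(j,a)=\sum_{J\in\Sub(E)^g}\mu_g(J)\,\chi_{V(J)}(g^j)^a.
\]

\begin{prop}\label{prop:closed}
For all $g\in C$, $F\in\Sub(E)^g$ and $n\geq1$,
\[
\beta_F(n,g)=\frac1n\sum_{j\mid n}c_{F,g}(j)\,\tau_g(j,n/j).
\]
\end{prop}

\begin{proof}
\noindent\textbf{The case $F=1$.}
We have $L^n(V(J))=\bigoplus_{J'\geq J}L^n_{J'}$. M\"obius inversion in $\Sub(E)^g$ gives $\beta_1(n,g)=\sum_J\mu_g(J)\chi_{L^n(V(J))}(g)$. The claim follows from \eqref{eq:brandt}.

\medskip\noindent\textbf{Reduction to a series identity.}
Let $f=\rk F\geq1$, and use induction on $n$. The series $\phi_{F,g}$ is divisible by $t^f$, so $c_{F,g}(j)=0$ unless $p^f\mid j$. Hence both sides vanish if $p^f\nmid n$.

Let $n=p^fm$ and $h=g^{p^f}$. Since $h$ and $g$ generate the same group, they have the same stable subgroups and give the same data in Definition~\ref{def:c}. Moreover, $\tau_h(j,a)=\tau_g(p^fj,a)$. Proposition~\ref{prop:recursion}, Corollary~\ref{cor:invariants} and the induction hypothesis give
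\begin{align*}
\beta_F(n,g)&=\frac{\st_F(g)}{|C_F(g)|}\sum_{J\in\Sub(F)^g}\st_J(g)\,\beta_J(m,h)\\
&=\frac1n\sum_{j\mid m}\Big(|F:C_F(g)|\,\st_F(g)\sum_{J\in\Sub(F)^g}\st_J(g)\,c_{J,g}(j)\Big)\tau_g(p^fj,m/j).
\end{align*}
We must show that the expression in large parentheses is $c_{F,g}(p^fj)$. This follows from the identity
\begin{equation}\label{eq:functional}
\phi_{F,g}(t)=t^f\,|F:C_F(g)|\,\st_F(g)\sum_{J\in\Sub(F)^g}\st_J(g)\,\phi_{J,g}(t).
\end{equation}

\medskip\noindent\textbf{Proof of \eqref{eq:functional}.}
Use the notation of Definition~\ref{def:c} for $F$, and write $(u;q)_a=\prod_{s=0}^{a-1}(1-q^su)$. Then $t^f|F:C_F(g)|=\prod_iu_i^{a_i}$. The number of stable subgroups $J\cong\bigoplus_iU_i^{\oplus b_i}$ is the product of Gaussian coefficients $\prod_i\binom{a_i}{b_i}_{q_i}$, and each has $\st_J(g)^2=\prod_iq_i^{b_i(b_i-1)}$. After cancelling $(1-t)\,\st_F(g)\prod_iu_i^{a_i}$, the identity \eqref{eq:functional} becomes a product over $i$ of instances of
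\[
\frac1{(u;q)_a}=\sum_{b=0}^a\binom ab_q\frac{q^{b(b-1)}u^b}{(u;q)_b}.
\]
This is a classical identity of rational functions. With $u=zq$, the left side counts partitions with parts at most $a$ by length and size. The term indexed by $b$ counts those whose Durfee square has side $b$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Restrict $V$ to $H=P\rtimes C$. Then
\[
L^n(V)\cong\bigoplus_K\Ind_{N_H(K)}^HL^n_K,
\]
where $K$ runs over the $H$-classes of subgroups of $P$. If $K$ is not normal in $P$, then $N_H(K)$ does not contain $P$, and the corresponding term has no summand with vertex $P$.

Let $K\unlhd P$, so that $N_H(K)=PC_K$. Put $\overline H=(P/K)\rtimes C_K$. The module $L^n_K$ is the inflation of the module $L^n_1$ formed from the $\kk\overline H$-module $V(K)$, with basis $\Omega^K$. It is therefore affine for $\overline H$, by Proposition~\ref{prop:freepart}. Its summands with vertex $P$ are the inflations of those with vertex $P/K$. By Proposition~\ref{prop:cap}, there are none unless $P/K$ is elementary abelian. In that case their sum is $A_{P/K}\otimes W_K$, where $W_K=L^n_K\at{P/K}$.

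Induction from $PC_K$ to $PC$ commutes with taking full-vertex parts, since on restriction to $P$ it produces a sum of conjugates. The character of $W_K$ is given by Proposition~\ref{prop:closed} with $F=E=P/K$, together with \eqref{eq:st}. The final assertion is Lemma~\ref{lem:conlon}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sources}]
A source of a summand with vertex $P$ is a summand of $\fv_P(L^n(V))$. By Theorem~\ref{thm:main}, it is $A_{P/K}$ for some $K$ with $W_K\neq0$. Since $c_{P/K,1}(j)=0$ unless $|P:K|$ divides $j$, this index divides $n$. If $V$ is projective, then $V(J)=0$ for $J\neq1$, so $K=1$. Finally, every summand occurs in one of the finitely many modules $\Ind_P^GA_{P/K}$.
\end{proof}

\begin{cor}
Let $V$ be a nonzero projective $\kk G$-module. The complexity of $L^n(V)$ is the smaller of the $p$-adic valuation of $n$ and the $p$-rank of $G$.
\end{cor}

\begin{proof}
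Theorem~\ref{thm:sources} gives the upper bound. Let $E\neq1$ be an elementary abelian $p$-subgroup with $n=|E|m$. Then $\dim V\geq2$, so $L^m(V)\neq0$ and hence $L^m(V)^E\neq0$. By Propositions~\ref{prop:recursion} and~\ref{prop:cap}, $A_E$ is a summand of $\Res_EL^n(V)$. Its dimension is prime to $p$, so its complexity is $\rk E$.
\end{proof}

\begin{remark}
Bryant's Lie resolvents \cite{Br1} are the operations $\Phi^j$ on the Green ring defined by $nL^n(V)=\sum_{j\mid n}\Phi^j(V^{\otimes n/j})$. By induction on $j$, the full-vertex parts of $\Phi^j(V)$ are obtained from Theorem~\ref{thm:main} by taking $n=j$, keeping only the last term of the outer sum in $\chi_{W_K}$, and omitting the factor $1/n$. So the theorem computes all Lie resolvents on $p$-permutation modules. In rank two, $\phi_{E,1}(t)=pt^2/(1-pt)$. Hence $\Phi^{p^e}(\kk G)\neq0$ for every $e\geq2$ as soon as $G$ contains $\Z/p\times\Z/p$.
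\end{remark}

\section{Specializing to $p$-groups}\label{sec:pgroups}

Let $G$ be a $p$-group and $\Omega$ a finite $G$-set. For a section $(P,K)$, let $N_{P,K}(a)$ be the number of words $w\in\Omega^a$ whose stabilizer $G_w$ satisfies $\bigcap_{x\in P}xG_wx^{-1}=K$. Define
\[
y(P,K)=\frac1n\sum_{j\mid n}c_{P/K,1}(j)\,N_{P,K}(n/j)
\qquad\text{and}\qquad
m(P,K)=\frac{y(P,K)-(p-1)\sum_{P'}y(P',K)}{|N_G(P)\cap N_G(K):P|},
\]
where the last sum is over the sections $(P',K)$ such that $P'$ contains $P$ with index $p$.

\begin{theorem}\label{thm:pgroup}
Let $\Lambda$ be $\kk$ or $\Z_p$, and take affine Steinberg modules with coefficients in $\Lambda$. Then
\[
L^n(\Lambda\Omega)\cong\bigoplus_{(P,K)}\big(\Ind_P^GA_{P/K}\big)^{\oplus m(P,K)},
\]
where the sum is over the conjugacy classes of sections of $G$. Moreover,
\[
\dim L^n(\kk\Omega)^G=\sum_{(P,K)}m(P,K)\,p^{\binom{\rk(P/K)}2}.
\]
\end{theorem}

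If $G$ acts freely, then $N_{P,K}(a)$ is $|\Omega|^a$ for $K=1$ and zero otherwise. This gives Theorem~\ref{thm:free}.

\begin{proof}
We have $L^n(\Lambda\Omega)=\bigoplus_K\Ind_{N_G(K)}^GL^n_K$, summed over conjugacy classes of subgroups, where $L^n_K$ is defined using stabilizers in $G$. Fix $K$ and put $\Gamma=N_G(K)/K$. First let $\Lambda=\kk$. Then $L^n_K$ is a summand of the module $L^n_1$ formed from the $\Gamma$-set $\Omega^K$, so it is an affine $\kk\Gamma$-module.

\medskip\noindent\textbf{Dimensions.}
Let $E=P/K\leq\Gamma$ be elementary abelian. We claim that $\dim L^n_K\at E=y(P,K)$. By the \emph{saturation} of a word we mean the union of the $E$-orbits of its letters. Let $X\subseteq\Omega^K$ be an $E$-stable set on which $E$ acts faithfully, and let $L^n[X]$ be the sum of the multihomogeneous components whose words have saturation $X$. Note that $\tau_1(j,a)$ counts the words of length $a$ with trivial stabilizer in $E$. Apply Proposition~\ref{prop:closed}, with $g=1$, to every $E$-stable subset of $X$. Inclusion--exclusion gives
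\[
\dim L^n[X]\at E=\frac1n\sum_{j\mid n}c_{E,1}(j)\cdot\#\{\text{words of length $n/j$ with saturation }X\}.
\]
By Proposition~\ref{prop:basic}(3), only components whose multidegree is fixed by $E$ contribute to $\at E$. For these, the set of letters equals the saturation. Summing over the $E$-stable sets $X$ whose pointwise stabilizer in $G$ is $K$ proves the claim.

\medskip\noindent\textbf{Multiplicities.}
By Proposition~\ref{prop:cap} and Green's indecomposability theorem, $L^n_K$ is a direct sum of modules $\Ind_E^\Gamma A_E$. Let $x(E)$ be the multiplicity of this module times $|N_\Gamma(E):E|$, and put $d_s=\prod_{i=1}^s(p^i-1)$. Proposition~\ref{prop:basic}(3) and Lemma~\ref{lem:model}(1) give
\[
\dim L^n_K\at E=\sum_{E''\geq E}x(E'')\,d_{\rk(E''/E)},
\]
summed over elementary abelian subgroups of $\Gamma$. If $\rk(E''/E)=s\geq1$, then $(p^s-1)/(p-1)$ subgroups of $E''$ contain $E$ with index $p$, and $d_s=(p^s-1)d_{s-1}$. Therefore
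\[
x(E)=\dim L^n_K\at E-(p-1)\sum_{|E':E|=p}\dim L^n_K\at{E'}.
\]
This proves the decomposition over $\kk$. The formula for the fixed points follows, because $\dim(A_E)^E=p^{\binom{\rk E}2}$ by Lemma~\ref{lem:model}(2).

\medskip\noindent\textbf{Lifting.}
Let $\OO$ be the ring of Witt vectors of $\kk$. Consider bounded complexes of permutation modules over $\OO$ whose reduction modulo $p$ is affine. The cohomology of such a complex is $\OO$-free, lies in degree $0$, and commutes with reduction. Call the direct summands of these cohomology modules \emph{affine over $\OO$}.

For two such complexes, the complex of equivariant homomorphisms is $\OO$-free, and it reduces to the corresponding complex over $\kk$. The latter has cohomology only in degree $0$, by the proof of Proposition~\ref{prop:basic}. Hence every homomorphism between the reductions of two modules that are affine over $\OO$ can be lifted. By Nakayama's lemma, isomorphisms and split injections lift to maps of the same kind.

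It thus suffices to show that $L^n_K$, formed over $\OO$, is affine over $\OO$. The complexes $\bL_n$, $\bB_Q$ and $D(\Aff(E))$ are defined over $\Z$. By the previous paragraph, the $\OO[\Gamma\times\sym_n]$-module $\Lie_n\otimes T^n_K$ is a summand of a sum of modules induced from modules $B_Q$. Apply $\nu_{\sym_n}$. The first equality in \eqref{eq:LR}, the isomorphisms \eqref{eq:indnorm}, and the identity $\nu_ZI(\HH_r)=I(\HH_r/Z)$ all hold over $\OO$. They show that $L^n_K$ is a summand of a sum of modules $\Ind_E^\Gamma B_E$, as required.

This proves the decomposition over $\OO$. Both sides are defined over $\Z_p$, so the Noether--Deuring theorem completes the proof.
\end{proof}

For $p=2$ and $|P:K|=2$, the module $A_{P/K}$ is a sign module over $\Z_2$, and it becomes trivial over $\kk$. So different terms of the decomposition may be isomorphic over $\kk$.

\begin{example}[Rank one]
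Let $G$ be a nontrivial cyclic or generalized quaternion $p$-group, let $E$ be its subgroup of order $p$, and let $V$ be free of dimension $N$. Here $\phi_{E,1}(t)=t$, and $A_E$ is the augmentation ideal of $\kk E$. So $L^n(V)$ is the sum of a free module and
\[
-\frac1{n\,|G:E|}\sum_{j\mid n,\ p\mid j}\mu(j)N^{n/j}
\]
copies of $\Ind_E^GA_E$. This recovers the decompositions in \cite{BSt,BM}.
\end{example}

\begin{example}[The Klein four-group]
Let $p=2$, let $G=\Z/2\times\Z/2$, and let $V=\kk G$. Write $U$ for the sum of the three modules $\kk[G/E]$ with $|E|=2$. The module $A_G$ has dimension $3$. In every degree,
\[
L^n(V)\cong(\kk G)^{\oplus(\ell_0-3\ell_1)/4}\oplus U^{\oplus(\ell_1-\ell_2)/2}\oplus A_G^{\oplus\ell_2}.
\]
The triple $(\ell_0,\ell_1,\ell_2)$ is $(60,4,2)$ for $n=4$ and $(8160,32,6)$ for $n=8$. Thus
\[
L^4(V)\cong(\kk G)^{\oplus12}\oplus U\oplus A_G^{\oplus2}
\qquad\text{and}\qquad
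L^8(V)\cong(\kk G)^{\oplus2016}\oplus U^{\oplus13}\oplus A_G^{\oplus6}.
\]
\end{example}

\begin{thebibliography}{99}
\bibitem{AB} G.~Arone and L.~Brantner, \emph{The action of Young subgroups on the partition complex}, Publ. Math. IH\'ES 133 (2021).
\bibitem{ADL} G.~Arone, W.~Dwyer and K.~Lesh, \emph{Bredon homology of partition complexes}, Doc. Math. 21 (2016); arXiv:1306.0056.
\bibitem{Ba} H.~Barcelo, \emph{On the action of the symmetric group on the free Lie algebra and the partition lattice}, J. Combin. Theory Ser.~A 55 (1990).
\bibitem{BBS} J.~Bastidas, S.~Brauner and F.~Saliola, \emph{Left regular bands of groups and the Mantaci--Reutenauer algebra}, arXiv:2306.14985.
\bibitem{BW} A.~Bj\"orner and J.~Walker, \emph{A homotopy complementation formula for partially ordered sets}, European J. Combin. 4 (1983).
\bibitem{BDR} C.~Bonnaf\'e, J.-F.~Dat and R.~Rouquier, \emph{Derived categories and Deligne--Lusztig varieties II}, Ann. of Math. 185 (2017); arXiv:1511.04714.
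\bibitem{Brandt} A.~Brandt, \emph{The free Lie ring and Lie representations of the full linear group}, Trans. Amer. Math. Soc. 56 (1944).
\bibitem{Broue} M.~Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. 93 (1985).
\bibitem{Br1} R.~M.~Bryant, \emph{Free Lie algebras and Adams operations}, J. London Math. Soc. 68 (2003).
\bibitem{Br2} R.~M.~Bryant, \emph{Modular Lie representations of finite groups}, J. Aust. Math. Soc. 77 (2004).
\bibitem{BDEM} R.~M.~Bryant, S.~Danz, K.~Erdmann and J.~M\"uller, \emph{Vertices of Lie modules}, J. Pure Appl. Algebra 219 (2015); arXiv:1309.2085.
\bibitem{BKS1} R.~M.~Bryant, L.~G.~Kov\'acs and R.~St\"ohr, \emph{Free Lie algebras as modules for symmetric groups}, J. Austral. Math. Soc. Ser.~A 67 (1999).
\bibitem{BKS2} R.~M.~Bryant, L.~G.~Kov\'acs and R.~St\"ohr, \emph{Lie powers of modules for groups of prime order}, Proc. London Math. Soc. 84 (2002).
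\bibitem{BM} R.~M.~Bryant and I.~C.~Michos, \emph{Lie powers of free modules for certain groups of prime power order}, J. Aust. Math. Soc. 71 (2001).
\bibitem{BSch} R.~M.~Bryant and M.~Schocker, \emph{The decomposition of Lie powers}, Proc. London Math. Soc. 93 (2006); arXiv:math/0505325.
\bibitem{BSt} R.~M.~Bryant and R.~St\"ohr, \emph{On the module structure of free Lie algebras}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{Conlon} S.~B.~Conlon, \emph{Decompositions induced from the Burnside algebra}, J. Algebra 10 (1968).
\bibitem{DE} S.~Donkin and K.~Erdmann, \emph{Tilting modules, symmetric functions, and the module structure of the free Lie algebra}, J. Algebra 203 (1998).
\bibitem{ES} K.~Erdmann and M.~Schocker, \emph{Modular Lie powers and the Solomon descent algebra}, Math. Z. 253 (2006); arXiv:math/0408211.
\bibitem{Fo} J.~Folkman, \emph{The homology groups of a lattice}, J. Math. Mech. 15 (1966).
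\bibitem{Fr} B.~Fresse, \emph{On the homotopy of simplicial algebras over an operad}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{LT} K.~J.~Lim and K.~M.~Tan, \emph{Periodic Lie modules}, J. Algebra 445 (2016); arXiv:1501.06048.
\bibitem{Lu} G.~Lusztig, \emph{The Discrete Series of $GL_n$ over a Finite Field}, Ann. of Math. Studies 81, Princeton University Press, 1974.
\bibitem{Mi} I.~C.~Michos, \emph{On Lie powers of regular modules in characteristic $2$}, Rend. Sem. Mat. Univ. Padova 112 (2004).
\bibitem{Miller} S.~K.~Miller, \emph{Relatively endotrivial complexes}, arXiv:2402.08042.
\bibitem{Ri} J.~Rickard, \emph{Splendid equivalences: derived categories and permutation modules}, Proc. London Math. Soc. 72 (1996).
\bibitem{Th} J.~Th\'evenaz, \emph{$G$-Algebras and Modular Representation Theory}, Oxford University Press, 1995.
\bibitem{Wa} M.~Wachs, \emph{On the (co)homology of the partition lattice and the free Lie algebra}, Discrete Math. 193 (1998).
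\end{thebibliography}

\appendix
\section{Notation}\label{sec:notation}

\begin{center}
\begin{tabular}{ll}
\toprule
Notation & Meaning\\
\midrule
$L^n(V)$, $R^n(V)$ & Lie power and restricted Lie power\\
$L^n_K$, $R^n_K$ & their parts lying in the span $T^n_K$ of the words with stabilizer $K$\\
$M(P)$, $M^{(f)}$, $\nu_SM$ & Brauer quotient, Frobenius twist, and image of the norm of $S$\\
$M\at P$ & cohomology of $\bM(P)$, for an affine complex $\bM$ with $H^0(\bM)=M$\\
$\fv_{PC}(M)$ & the part of $\Res_{PC}M$ with vertex $P$\\
\midrule
$\St_E$, $\st_E$ & Steinberg module and its Brauer character\\
$A_E$, $B_E$ & affine Steinberg module and its tensor product model\\
$\mu_g(E)$ & M\"obius number of the lattice of $g$-stable subgroups of $E$\\
$\phi_{E,g}$, $c_{E,g}$ & the series and coefficients of Definition~\ref{def:c}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
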